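\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\AcyclicM}{\textsc{Acyclic Matching}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\sO}{\mathcal{O}^{*}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Pathwidth Lower Bound\\ for Acyclic Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\AcyclicM{} asks for a large matching whose endpoints induce a forest.
Lampis and Vasilakis proved that, under the primal pathwidth SETH, it has no
algorithm with running time $(5-\eps)^{\pw}n^{\bO(1)}$, where $\pw$ is the
pathwidth. We give a short, self-contained proof of their theorem. Our reduction
(i)~starts directly from 3-SAT, bypassing the hardness theorem for monotone
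multi-assignments on which the original relies,
(ii)~has one type of gadget and needs no exchange arguments, and
(iii)~produces graphs whose maximum degree is bounded in terms of $\eps$.
\end{abstract}

\section{Introduction}

A matching $M$ of a graph $G$ is \emph{acyclic} if the set $V_M$ of its endpoints
induces a forest. In \AcyclicM{} the input is a graph $G$ and an integer $\ell$,
and the question is whether some acyclic matching has at least $\ell$ edges.
The problem goes back to Goddard et al.~\cite{GHHL}, who showed it to be NP-hard.

For the parameter treewidth, Chaudhary and Zehavi~\cite{CZ} designed a randomized
algorithm and bounded its running time by $\sO(6^{\tw})$. Lampis and
Vasilakis~\cite{LV} sharpened this bound to $\sO(5^{\tw})$. The main result of
their paper is that the base $5$ is optimal already for pathwidth, assuming the
primal pathwidth SETH (pw-SETH) of Lampis~\cite{Lampis}. That lower bound is the
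subject of this note.

\paragraph{Our Contribution.}
The proof in~\cite{LV} has two layers. The first, imported
from~\cite[Corollary~3.1]{Lampis}, says that constraint satisfaction stays hard
when most variables may increase their values along the path decomposition. The
second is a reduction with two kinds of variable gadgets, a constraint gadget, and
an XOR gadget. Its analysis brings a maximum matching into a normal form by exchange
arguments, and then checks case by case that the states of consecutive gadgets can
only increase.

We replace both layers by one reduction from 3-SAT, based on three observations.
\begin{enumerate}
\item \emph{A vertex is a resource of capacity $4$.} Suppose that a path $Q$ is
known to lie in $V_M$. Charge a vertex outside $Q$ three units for each request to
match it, and one unit for each of its neighbors on $Q$. If it has at most four
such neighbors, then a conflict (two partners, or a cycle through $Q$) arises
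exactly when its charge exceeds $4$.
\item \emph{Capacities can test equality.} Let two gadgets share $k$ vertices and
charge them by the vectors $u$ and $(4,\dots,4)-v$. The capacities say that
$u\le v$. If $u$ and $v$ have the same coordinate sum, this means $u=v$, so values
cannot drift. Fixing the sum costs only a factor $4k+1$ out of $5^k$ vectors.
\item \emph{A complete join forces a choice.} If several vertex sets of equal size,
each containing two disjoint edges, are completely joined to each other, then an
induced forest of that size must be one of the sets.
\end{enumerate}
The proof uses nothing about the pw-SETH beyond its definition. It also gives the
bound on graphs of bounded degree, whereas the graphs of~\cite{LV} contain a root
vertex of unbounded degree.

\paragraph{Related Work.}
Hajebi and Javadi~\cite{HJ} observed that \AcyclicM{} is fixed-parameter tractable
by treewidth, and a lower bound with base $3$ was given in~\cite{CZ}. The closest
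work to ours is~\cite{LV}. The five states that our charges describe, and a linear
order on them, are already present in its block gadget. Our path $Q$ does the job of
its root vertex, a device also used for \textsc{Feedback Vertex Set}~\cite{CutCount}.

The encoding tools are known as well. Grouping Boolean variables to change the base
of a lower bound comes from Lokshtanov, Marx, and Saurabh~\cite{LMS}, and was carried
over to formulas of small pathwidth in~\cite{Lampis}. Codes whose words all have the
same weight appear, for example, in~\cite{CNFSAT,Focke}. Gadgets that realize an
arbitrary local relation are used in~\cite{CM,Focke}, and Esmer and Marx~\cite{EM}
use them with vertex capacities to prove pw-SETH lower bounds for clique packing.
What we add is the capacity description of \AcyclicM{} and the gadget that
realizes it.

The recently announced subexponential algorithms for $k$-SAT refute the ETH and the
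fixed-width SETH; see~\cite{MIT}. As noted there, they leave open the hypothesis that
CNF formulas of unbounded width admit no $\sO((2-\delta)^n)$ satisfiability
algorithm, and this hypothesis implies the pw-SETH~\cite{Lampis}. Our reduction is
unconditional and makes no use of these results.

\section{Preliminaries}

Graphs are simple and undirected. For integers $a,b$ we write
$[a,b]=\{a,\dots,b\}$ and $[b]=[1,b]$. The notation $\sO$ hides factors polynomial
in the input size. Vectors are compared coordinatewise.

\paragraph{Pathwidth.}
A \emph{path decomposition} of a graph is a sequence of vertex sets, called
\emph{bags}, such that each edge lies within a bag and the bags containing any given
vertex form a nonempty interval. Its \emph{width} is the largest bag size minus one,
and the \emph{pathwidth} of the graph is the least possible width. Pairwise
intersecting intervals have a common point, so every clique lies within a bag.

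\paragraph{pw-SETH.}
The \emph{primal graph} of a CNF formula has the variables as vertices, two of them
being adjacent if they share a clause. The pw-SETH~\cite{Lampis} asserts that there
is no $\delta>0$ for which 3-SAT, given with a path decomposition of width $p$ of
the primal graph, can be solved in time $\sO((2-\delta)^p)$.

\section{Lower Bound for Acyclic Matching}

This section proves the following theorem. Without the degree restriction, it is
the theorem of Lampis and Vasilakis~\cite{LV}.

\begin{theorem}\label{thm:main}
Assume the pw-SETH. For every $\eps>0$ there is a constant $\Delta$ such that
\AcyclicM{} cannot be decided in time $\sO((5-\eps)^{\pw})$, even on graphs of
maximum degree at most $\Delta$ that are given with a path decomposition of
width $\pw$.
\end{theorem}

We may assume that $\eps\le 1$. For an integer $k\ge2$ let
$g=\lfloor\log_2(5^k/(4k+1))\rfloor\ge 1$. Since $g/k\to\log_2 5$ as $k\to\infty$,
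we can fix $k$ so that
\begin{equation}\label{eq:base}
(5-\eps)^{k/g}<2 .
\end{equation}
From now on, $\bO(1)$ stands for a constant that depends only on $\eps$. The
coordinate sum takes $4k+1$ values on $[0,4]^k$, so there is a set
$C\subseteq[0,4]^k$ of $2^g$ vectors that all have the same sum.

Let $\varphi$ be a 3-CNF formula with a path decomposition of its primal graph of
width $p$. We may assume that no clause is empty and that every variable occurs in a
clause. We build an equivalent instance $(G,\ell)$ of \AcyclicM{} of pathwidth at
most $(k/g)p+\bO(1)$.

\paragraph{Tracks and Wires.}
Choose for each clause a bag containing its variables, and number the clauses
$c_1,\dots,c_m$ in the order of these bags. Let $B_j$ be the bag chosen for $c_j$
(bags may repeat). Each variable still occupies an interval of $B_1,\dots,B_m$.

Partition the variables into $q=\lceil(p+1)/g\rceil$ \emph{tracks} $T_1,\dots,T_q$
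with $|T_i\cap B_j|\le g$ for all $i,j$. This can be done greedily for
$j=1,\dots,m$. The variables of $B_j$ placed earlier all lie in $B_{j-1}$, so they
respect the bound, and there is room for the new ones because $|B_j|\le qg$.

Say that $c_j$ \emph{visits} $T_i$ if it has a variable in $T_i$. Let $Y_j$ be the
union of the sets $T_i\cap B_j$ over the at most three tracks that $c_j$ visits. It
contains the variables of $c_j$ and has size at most $3g$. Let $\mathcal S_j$ be the
set of assignments to $Y_j$ that satisfy $c_j$; we regard the sets $\mathcal S_j$ as
disjoint. A \emph{selection} is a tuple
$(\alpha_1,\dots,\alpha_m)\in\mathcal S_1\times\dots\times\mathcal S_m$.

Whenever $c_j$ and $c_{j'}$, with $j<j'$, are consecutive among the clauses that
visit $T_i$, create a \emph{wire} $e=(i,j,j')$. It has \emph{ends} $j$ and $j'$, and
it \emph{carries} the variables $X_e=T_i\cap B_j\cap B_{j'}\subseteq Y_j\cap Y_{j'}$.
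As $|X_e|\le g$, we can fix an injection $f_e\colon\{0,1\}^{X_e}\to C$.

\paragraph{Ports and Loads.}
Each wire gets $k$ new vertices, its \emph{ports}. Let $A_j$ be the set of ports of
the wires that have $j$ as an end, so that $|A_j|\le 6k$. Every
$\alpha\in\mathcal S_j$ puts a \emph{load} $\lambda(\alpha,a)\in[0,4]$ on every
$a\in A_j$. On the $k$ ports of $e=(i,j,j')$ these loads are given by the vector
\[
f_e(\alpha|_{X_e})\quad\text{if }\alpha\in\mathcal S_j,
\qquad\qquad
(4,\dots,4)-f_e(\alpha|_{X_e})\quad\text{if }\alpha\in\mathcal S_{j'} .
\]
A selection thus puts two loads on each port, one from each end of its wire. We
call the selection \emph{feasible} if the total load on every port is at most $4$.

\begin{lemma}\label{lem:loads}
The formula $\varphi$ is satisfiable if and only if there is a feasible selection.
\end{lemma}

\begin{proof}
The ports of a wire $e=(i,j,j')$ all have total load at most $4$ exactly when
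$f_e(\alpha_j|_{X_e})\le f_e(\alpha_{j'}|_{X_e})$. These two vectors have the same
sum and $f_e$ is injective, so this holds exactly when $\alpha_j$ and $\alpha_{j'}$
agree on $X_e$. In particular, the restrictions of a satisfying assignment to
$Y_1,\dots,Y_m$ form a feasible selection.

Conversely, take a feasible selection and let $x\in Y_j\cap Y_{j'}$ with $j<j'$.
Both $c_j$ and $c_{j'}$ visit the track of $x$, so a chain of wires of that track
leads from $j$ to $j'$. Each of them carries $x$, because $x$ lies in all of
$B_j,\dots,B_{j'}$. Hence $\alpha_j(x)=\alpha_{j'}(x)$. The $\alpha_j$ therefore have
a common extension, and it satisfies every clause.
\end{proof}

\paragraph{Clause Gadget.}
Set $h=6k+4$ and $\ell=hm$. To build $G$, start with the ports as an independent
set. For each $j\in[m]$ and $\alpha\in\mathcal S_j$, add a \emph{part} $P_\alpha$ of
$h$ new vertices, used as follows.
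\begin{itemize}
\item For each $a\in A_j$ with $\lambda(\alpha,a)\ge3$, set aside a separate vertex
of $P_\alpha$ and make it adjacent to $a$. We call it a \emph{partner} of $a$.
\item Arrange the remaining vertices of $P_\alpha$, of which there are at least four,
in a path $Q_\alpha$. Attach a new leaf (not counted in $P_\alpha$) to each of them.
Make each $a\in A_j$ adjacent to the first $(\lambda(\alpha,a)\bmod 3)$ vertices
of $Q_\alpha$.
\end{itemize}
So the way a port $a\in A_j$ is attached to $P_\alpha$ spells out its load in
base $3$:
\[
\begin{array}{l|ccccc}
\lambda(\alpha,a) & 0&1&2&3&4\\ \hline
\text{partners of $a$ in $P_\alpha$} & 0&0&0&1&1\\
\text{neighbors of $a$ on $Q_\alpha$} & 0&1&2&0&1
\end{array}
\]
The remaining edges of $G$ run between parts.
\begin{itemize}
\item For distinct $\alpha,\beta\in\mathcal S_j$, add all edges between $P_\alpha$
and $P_\beta$.
\item For $j<m$, $\alpha\in\mathcal S_j$, and $\beta\in\mathcal S_{j+1}$, join the
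last vertex of $Q_\alpha$ to the first vertex of $Q_\beta$.
\end{itemize}
We write $U_j=\bigcup_{\alpha\in\mathcal S_j}P_\alpha$.

For any selection, the paths $Q_{\alpha_1},\dots,Q_{\alpha_m}$ concatenate to an
induced path $Q$ of $G$. For a port $a$, let $s(a)$ be the number of its partners in
the selected parts $P_{\alpha_1},\dots,P_{\alpha_m}$, and let $d(a)$ be the number of
its neighbors on $Q$. The total load on $a$ is $3s(a)+d(a)$, and $d(a)\le 2+2$.
Hence the selection is feasible if and only if every port $a$ satisfies
\begin{equation}\label{eq:port}
s(a)=0\qquad\text{or}\qquad\bigl(s(a)=1\ \text{ and }\ d(a)\le1\bigr).
\end{equation}

\begin{lemma}\label{lem:forward}
If there is a feasible selection, then $G$ has an acyclic matching of size $\ell$.
\end{lemma}

\begin{proof}
Match each vertex of $Q$ to its leaf, and each partner in a selected part to its
port. By~\eqref{eq:port} no port is used twice, so this is a matching $M$ with $hm$
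edges. We can build $G[V_M]$ from the path $Q$ by adding first the leaves, then the
matched ports, and then the partners. Each vertex has at most one neighbor among
those added before it; for the ports this is~\eqref{eq:port}. Hence $G[V_M]$ is a
forest.
\end{proof}

\begin{lemma}\label{lem:backward}
If $G$ has an acyclic matching $M$ of size at least $\ell$, then there is a feasible
selection.
\end{lemma}

\begin{proof}
Suppose that $V_M$ meets more than one part of $U_j$. As $G[V_M]$ has no triangle,
$V_M$ meets exactly two of these parts, each in an independent set. As $G[V_M]$ has
no $4$-cycle, one of these two sets is a single vertex. The other has at most $h-2$
vertices, because every part contains two disjoint edges. So $|V_M\cap U_j|\le h-1$
in this case. Consequently $|V_M\cap U_j|\le h$ always holds, with equality only if
$V_M\cap U_j$ is a whole part.

Every edge of $G$ has an endpoint in $U_1\cup\dots\cup U_m$, so $V_M$ contains at
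least $hm$ vertices of this set. It follows that for each $j$ there is an
$\alpha_j\in\mathcal S_j$ with $V_M\cap U_j=P_{\alpha_j}$.

We check~\eqref{eq:port} for this selection. A partner of $a$ in a selected part
belongs to $V_M$, and all its neighbors other than $a$ lie in unselected parts. It is
therefore matched to $a$. This gives $s(a)\le1$, and $a\in V_M$ if $s(a)=1$. In the
latter case $d(a)\le1$, since $Q$ lies in $G[V_M]$ and two neighbors on $Q$ would
close a cycle.
\end{proof}

\begin{lemma}\label{lem:width}
The graph $G$ has maximum degree $\bO(1)$. It can be computed in polynomial time,
together with a path decomposition of width at most $(k/g)p+\bO(1)$.
\end{lemma}

\begin{proof}
Let $W_j$ consist of $U_j$ and the leaves attached to its paths, and let
$W_0=W_{m+1}=\varnothing$. Then $|W_j|\le 2h\cdot2^{3g}=\bO(1)$, so the construction
takes polynomial time. The neighbors of a vertex of $W_j$ lie in
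$W_{j-1}\cup W_j\cup W_{j+1}\cup A_j$, and those of a port lie in two of the sets
$W_j$. This bounds the degree.

For $t\in[m]$, let the $t$-th bag consist of $W_t\cup W_{t+1}$ and the ports of all
wires $(i,j,j')$ with $j\le t\le j'$. Every edge lies within a bag, and every vertex
occupies an interval of bags. A track contributes at most two wires to the $t$-th
bag if $c_t$ visits it, and at most one otherwise. Each bag thus has at most
$k(q+3)+\bO(1)=(k/g)p+\bO(1)$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Delta$ be the degree bound of Lemma~\ref{lem:width}. By
Lemmas~\ref{lem:loads}--\ref{lem:backward}, $\varphi$ is satisfiable if and only if
$(G,\ell)$ is a yes-instance. By Lemma~\ref{lem:width}, an algorithm as in the
theorem would decide this in time $\sO\bigl(((5-\eps)^{k/g})^{p}\bigr)$. In view
of~\eqref{eq:base}, this contradicts the pw-SETH.
\end{proof}

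\section{Conclusion}

The base $5$ for \AcyclicM{} comes from a single inequality, $3s+d\le4$, which
expresses both the matching condition and the acyclicity condition at a vertex
shared by two gadgets. Combined with a code of constant sum, it yields the lower
bound of~\cite{LV} directly from 3-SAT. Our degree bound grows as $\eps$ tends to
$0$, and we do not know whether one fixed bound works for all $\eps$. We have also
not addressed the converse question, whether a failure of the pw-SETH would give an
$\sO((5-\eps)^{\pw})$ algorithm for the problem.

\end{document}
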